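\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}^2}
\newcommand{\bd}{\partial\mathbb{H}^2}
\newcommand{\Geo}{\mathcal{G}}
\newcommand{\Sm}{\mathcal{S}}
\newcommand{\Curr}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\Int}{int}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\newtheorem{maincor}[maintheorem]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}
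\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[Asymmetric lengths and null-homologous currents]
{Asymmetric length functions of surfaces and null-homologous geodesic currents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the stable functions on oriented curves of a closed surface of genus at least two
that do not increase under oriented smoothing.
Modulo cohomology classes, they correspond bijectively to null-homologous oriented geodesic currents,
and they are given by an explicit Crofton formula.
This removes the symmetry assumption from a theorem of Mart\'inez-Granado and Thurston \cite{MGT26}.
It follows that these functions form a locally compact cone, and that such a function is determined
up to a cohomology class by its symmetrization whenever the latter is a negatively curved length spectrum.
\end{abstract}

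\maketitle
\tableofcontents

\section{Introduction}

Geodesic currents were introduced by Bonahon \cite{Bon88} as a completion of the set of weighted
closed curves on a hyperbolic surface.
Many notions of length turn out to be intersection numbers with a current.
This holds for negatively curved metrics by work of Otal \cite{Ota90}, and for the symmetric length
functions of several classes of higher rank representations \cite{MZ19,BIPP24}.
Mart\'inez-Granado and Thurston \cite{MGT26} recently gave a common explanation:
an additive function on unoriented multicurves is an intersection number
exactly when it does not increase under smoothing of essential crossings.

An intersection number does not depend on the orientation of the curve, whereas many lengths do.
Irreversible Finsler metrics and directed graphs are the basic examples.
Such lengths still behave well under the smoothing that respects orientations,
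and this property can be expressed in terms of the fundamental group.

Let $\Sigma=\HH/G$ be a closed oriented hyperbolic surface.
A nontrivial element $a\in G$ has an oriented axis, which runs from its repelling point $a^-$ to its attracting point $a^+$.
A pair $(a,b)$ with distinct axes is \emph{aligned} if there are disjoint arcs
$[a^-,b^-]$ and $[a^+,b^+]$ in $\bd$.
The axes of an aligned pair either cross, in which case we set $\eps(a,b)=1$,
or are \emph{parallel}, in which case we set $\eps(a,b)=-1$.
Following \cite{MGT26}, we consider the cone $\Sm$ of functions $f:G\to\R$ that are
\begin{enumerate}[label=(S\arabic*)]
\item invariant under conjugation;
\item stable: $f(a^n)=nf(a)$ for all $n\geq1$;
\item monotone under oriented smoothing: for every aligned pair $(a,b)$,
\[
\eps(a,b)\,\big(f(a)+f(b)-f(ab)\big)\geq0 .
\]
\end{enumerate}
We give $\Sm$ the topology of pointwise convergence.

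It is proved in \cite{MGT26} that for $f\in\Sm$ the symmetrization $f(a)+f(a^{-1})$ is an intersection number.
It is also shown there that $f$ itself need not be one, even if crossings are counted asymmetrically.
The authors express the expectation that suitable weakenings of their axioms still lead to locally compact spaces of functions.
This leaves the following problem.

\begin{question}\label{question}
Which object is dual to an asymmetric function $f\in\Sm$, and which of these objects occur?
Is $\Sm$ locally compact?
\end{question}

The goal of this paper is to give a complete answer to Question \ref{question}.

\subsection{Main results}

\subsubsection{Classification by null-homologous currents}

By a \emph{current} we mean a $G$-invariant Radon measure on the space $\Geo$ of \emph{oriented} geodesics of $\HH$.
We do not require invariance under reversal of orientation, so a current has a homology class in $H_1(\Sigma;\R)$
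(see Section \ref{subsection:currents}).
Let $\Curr_0$ be the cone of null-homologous currents, with the weak$^*$ topology.
We identify a geodesic with its ordered pair of endpoints, and associate to an aligned pair the set
\[
Q(a,b)=[a^-,b^-]\times\big[(ab)^+,(ba)^+\big)\subset\Geo .
\]
The second factor is a half-open subarc of $[a^+,b^+]$.

\begin{maintheorem}\label{thm:classification}
For every $f\in\Sm$ there is a unique current $\mu_f$ such that
\begin{equation}\label{eq:defect}
f(a)+f(b)-f(ab)=\eps(a,b)\,\mu_f\big(Q(a,b)\big)
\end{equation}
for all aligned pairs $(a,b)$. Moreover:
\begin{enumerate}[label=(\roman*),font=\normalfont]
\item The currents $\mu_f$ are exactly the null-homologous currents.
\item We have $\mu_f=\mu_{f'}$ if and only if $f-f'$ is a homomorphism $G\to\R$.
\item There is an isomorphism of topological cones
\[
\Sm\cong H^1(\Sigma;\R)\times\Curr_0
\]
whose second component is $f\mapsto\mu_f$.
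In particular $\Sm$ is locally compact, and the projectivization of $\Sm/H^1(\Sigma;\R)$ is compact.
\end{enumerate}
\end{maintheorem}

\subsubsection{An asymmetric Crofton formula}

Our second result recovers $f$ from its current.
A null-homologous current $\mu$ has a \emph{height function} $h:\Sigma\to\R$.
This is the function of mean zero that increases by the mass of a geodesic when that geodesic is crossed from right to left.
If an oriented geodesic $\ell$ crosses the axis of $a$, we let $\theta(\ell)\in(0,\pi)$ be the angle between the two oriented tangent vectors.

\begin{maintheorem}\label{thm:crofton}
Let $\mu\in\Curr_0$. The functions $f\in\Sm$ with $\mu_f=\mu$ are exactly the functions
\begin{equation}\label{eq:crofton}
f(a)=\frac1{2\pi}\int_{\ell\,\pitchfork\,[z,az)}\big(\pi-\theta(\ell)\big)\,d\mu(\ell)+\int_{[z,az]}\lambda ,
\end{equation}
where $z$ is a point on the axis of $a$ and $\lambda$ is a continuous $1$-form on $\Sigma$ with $d\lambda=\frac1{2\pi}h\,dA$.
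\end{maintheorem}

The equation for $\lambda$ is meant in the sense of distributions.
If $\mu$ is invariant under reversal, one can take $\lambda=0$, and \eqref{eq:crofton} becomes a multiple of the usual intersection number.

\subsubsection{Consequences}

The marked length spectrum of a Finsler metric on $\Sigma$, reversible or not, belongs to $\Sm$ (Appendix \ref{appendix:finsler}).
Theorems \ref{thm:classification} and \ref{thm:crofton} therefore attach an oriented Liouville current to every such metric,
with no assumption on its curvature or geodesic flow.
They also imply that round-trip lengths can determine one-way lengths.

\begin{maincor}\label{cor:rigidity}
Let $L$ be the marked length spectrum of a negatively curved Riemannian metric on $\Sigma$.
If $f\in\Sm$ satisfies $f(a)+f(a^{-1})=2L(a)$ for all $a$, then $f-L$ is a homomorphism.
In particular, this holds when $f$ is the marked length spectrum of a Finsler metric.
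\end{maincor}

In the symmetric case, every function that satisfies smoothing is the length function of a pseudo-metric \cite{MGT26}.
The asymmetric analogue is false, even modulo homomorphisms.

\begin{corollary}\label{cor:negative}
There is a function $f\in\Sm$ that takes a negative value on a null-homologous simple closed curve.
Thus $f$ is not the sum of a length function and a homomorphism.
\end{corollary}

\subsection{Outline of the proofs of the main results}

We pass between functions and currents through a \emph{potential}.
This is a $G$-invariant function on a countable dense set of geodesics whose mixed second differences are the measures of boxes.
Every potential has \emph{periods}, which form a function in $\Sm$ that satisfies \eqref{eq:defect}.

Every current is the second difference of some function, but making this function invariant meets two obstructions.
The first is the homology class of the current.
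The second lies in $H^2(\Sigma;\R)$, and it can always be cancelled because the Euler number of $\Sigma$ is nonzero.
Carrying out this cancellation with the Gauss--Bonnet theorem produces the angle and area terms of \eqref{eq:crofton}.

Conversely, given $f\in\Sm$, we define a potential by the limit of $f(u_ng)-f(u_n)$, where the axes of the elements $u_n$ approach a generic geodesic.
Convergence and positivity both follow from the fact that $f$ is almost additive on two elements whose axes almost share a generic endpoint.

\subsection{Relation to previous work}

The closest earlier work is \cite{MGT26}, which continues \cite{MGT21}.
Its proof also passes through a measure on oriented geodesics, but its conclusion concerns only the symmetrization of $f$.
We use that conclusion once, in Lemma \ref{lemma:domination}, to bound the left side of \eqref{eq:defect}.
The present paper is therefore not a new proof of the symmetric theorem.

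The relations between cross ratios, cocycles and periods are classical for H\"older data; see Ledrappier \cite{Led95} and Hamenst\"adt \cite{Ham99}.
Reid \cite{Rei25} encodes the asymmetric length spectra of Hitchin representations and their limits
by equivariant $\R$-bundles over $\Geo$, whose curvatures are null-homologous currents.
Our potentials are a form of such bundles, and Section \ref{section:potentials} should be regarded as a variant of this theory.
Null-homologous invariant measures and their linking numbers with periodic orbits also appear in the work of Marty \cite{Mar23} on Anosov flows.
What is new here is that the axioms (S1)--(S3) alone produce such a structure, together with the resulting classification and formula \eqref{eq:crofton}.

The device of balancing a turning term against an area term on the unit tangent bundle is the one that defines the holonomy of a curve
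in \cite{Abo08} and \cite{RF23}, where it gives an invariant of oriented surgery.
In Section \ref{section:crofton} we apply it with the weight $h$.

\subsection{Organization of the paper}

Section \ref{section:preliminaries} collects elementary facts about currents and aligned pairs.
Section \ref{section:potentials} introduces potentials and their periods.
In Section \ref{section:crofton} we construct a potential for every null-homologous current and compute its periods.
In Section \ref{section:smoothing} we construct a potential from a function in $\Sm$.
The main results are deduced in Section \ref{section:end}.
Appendix \ref{appendix:finsler} checks the axioms for Finsler metrics.

\section{Preliminaries}\label{section:preliminaries}

\subsection{Conventions and terminology}

We use the disk model of $\HH$ and identify $\bd$ with $\R/\Z$, oriented counterclockwise.
The universal cover of $\Geo$ is the \emph{strip} $\{(x,y)\in\R^2: x<y<x+1\}$, where $(x,y)$ represents the geodesic from $x$ to $y$.
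The interval $(x,y)$ lies on the right of this geodesic.
A \emph{box} is a set $I\times J\subset\Geo$, where $I$ and $J$ are disjoint closed arcs.
When the factors of a box are written in terms of their endpoints, disjointness specifies which arcs are meant.

A point of $\bd$ is \emph{free} if its stabilizer in $G$ is trivial.
We use the standard facts that axes are dense in $\Geo$, and that two nontrivial elements with a common fixed point are powers of a common element.

Let $\widetilde G$ be the group of all lifts to $\R$ of the elements of $G$.
It is the fundamental group of the unit tangent bundle of $\Sigma$, and the translation $T(x)=x+1$ represents the fiber.
Since $\chi(\Sigma)\neq0$, every homomorphism $\widetilde G\to\R$ vanishes on $T$.

\subsection{Currents}\label{subsection:currents}

\begin{lemma}\label{lemma:pencil}
Let $\mu$ be a current and $\zeta\in\bd$.
The geodesics that have $\zeta$ as an endpoint and are not axes form a set of measure zero.
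\end{lemma}

\begin{proof}
It suffices to cover this set by countably many sets, each of which has infinitely many disjoint translates in a compact subset of $\Geo$.
We consider geodesics ending at $\zeta$; the other case is the same.

If $\zeta=a^+$, take the sets $K\times\{\zeta\}$, where $K$ is a half-open arc from a point $\xi\neq a^\pm$ to $a\xi$.
Their translates by negative powers of $a$ are disjoint and converge to the axis of $a$.

If $\zeta$ is free, let $K\subset\bd\setminus\{\zeta\}$ be compact.
Choose points $z_n\to\zeta$ on a geodesic ray, and distinct elements $g_n$ such that the points $g_nz_n$ stay bounded.
For large $n$, every geodesic of $K\times\{\zeta\}$ passes within distance $1$ of $z_n$.
Hence the sets $g_n(K\times\{\zeta\})$ stay in a compact set. They are disjoint because the points $g_n\zeta$ are distinct.
\end{proof}

For $\ell\in\Geo$, let $\chi_\ell$ be the indicator function of the open half-plane on the left of $\ell$, and set
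\[
\sigma_{z,z'}(\ell)=\chi_\ell(z')-\chi_\ell(z).
\]
A current $\mu$ determines a locally bounded Borel function $h$ on $\HH$, up to a constant, by
\begin{equation}\label{eq:height}
h(z')-h(z)=\int\sigma_{z,z'}\,d\mu .
\end{equation}
The difference $h(gz)-h(z)$ does not depend on $z$ and defines a homomorphism $G\to\R$.
Up to sign, this homomorphism is Poincar\'e dual to the homology class of $\mu$.
Thus $\mu$ is \emph{null-homologous} exactly when $h$ descends to $\Sigma$, and we then normalize $h$ to have mean zero.

In this case, solving the Poisson equation gives a continuous $1$-form $\lambda$ with
\begin{equation}\label{eq:lambda}
d\lambda=\tfrac1{2\pi}h\,dA,\qquad \|\lambda\|_\infty\leq C\|h\|_\infty ,
\end{equation}
where $C$ depends only on $\Sigma$.
By mollification, Stokes' formula on geodesic triangles holds for every continuous solution of the first equation.

Suppose that $\mu$ is invariant under reversal.
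Then $h(z)$ equals a constant minus half the measure of the geodesics through $z$.
Hence $\mu$ is null-homologous, and $h=0$ almost everywhere by Fubini's theorem.

\subsection{Aligned pairs}\label{subsection:aligned}

Let $(a,b)$ be aligned. Put $I=[a^-,b^-]$ and $J=[a^+,b^+]$, and order $J$ from $a^+$ to $b^+$.
Both elements map $J$ into itself, with $a$ moving interior points down and $b$ moving them up.
Hence $ab$ maps $J$ into its interior, and similarly $(ab)^{-1}$ maps $I$ into its interior.
The same holds for $ba$. It follows that
\begin{equation}\label{eq:order}
(ab)^-,(ba)^-\in\Int I,\qquad a^+<(ab)^+<b(ab)^+=(ba)^+<b^+ .
\end{equation}
In particular, $Q(a,b)\subset I\times J$.

\begin{lemma}\label{lemma:boxes}
Let $\mu$ and $\mu'$ be currents such that
\[
\mu'\big(\Int Q(a,b)\big)\leq\mu\big(Q(a,b)\big)\leq\mu'\big(\overline{Q(a,b)}\big)
\]
for all pairs $(a,b)$ with crossing axes. Then $\mu=\mu'$.
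\end{lemma}

\begin{proof}
Let $Q$ be a box whose arcs have free endpoints. By Lemma \ref{lemma:pencil}, $\partial Q$ is null for both measures.
Choose $a_n$ and $b_n$ whose axes converge to the two corners of $Q$ that cross each other.
After passing to high powers, $(a_nb_n)^+$ and $(b_na_n)^+$ are within $1/n$ of $a_n^+$ and $b_n^+$, respectively.
The indicator functions of $Q(a_n,b_n)$, of its interior and of its closure then converge to that of $Q$ away from $\partial Q$.
Hence $\mu(Q)=\mu'(Q)$, and such boxes determine a measure.
\end{proof}

\section{Potentials and their periods}\label{section:potentials}

\subsection{Definitions}

Fix free points $\eta_0$ and $\xi_0$ in distinct orbits, and put $X=G\eta_0$ and $Y=G\xi_0$.
These are disjoint dense subsets of $\bd$, on which $G$ acts freely and transitively.
By Lemma \ref{lemma:pencil}, the geodesics with an endpoint in $X\cup Y$ are negligible for every current.

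\begin{definition}
A function $F:X\times Y\to\R$ is a \textbf{primitive} of a current $\mu$ if
\begin{equation}\label{eq:primitive}
F(\eta,\xi)+F(\eta',\xi')-F(\eta,\xi')-F(\eta',\xi)=\mu\big([\eta,\eta']\times[\xi,\xi']\big)
\end{equation}
whenever the geodesics $(\eta,\xi)$ and $(\eta',\xi')$ cross.
A \textbf{potential} is a $G$-invariant primitive.
\end{definition}

If the two geodesics are parallel, exchanging $\xi$ and $\xi'$ shows that \eqref{eq:primitive} holds with a minus sign.

\subsection{Periods}

Let $F$ be a potential of $\mu$.
Take $\zeta\in\bd$ and $\xi,\xi'\in Y\setminus\{\zeta\}$, and let $J$ be the arc between $\xi$ and $\xi'$ that misses $\zeta$.
If $\mu(\{\zeta\}\times J)=0$, then by \eqref{eq:primitive} the limit
\[
D_\zeta(\xi,\xi')=\lim_{X\ni\eta\to\zeta}\big(F(\eta,\xi')-F(\eta,\xi)\big)
\]
exists. If this limit is defined for $\zeta$ and $\zeta'$ with the same arc $J$, then
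\begin{equation}\label{eq:change}
D_{\zeta'}(\xi,\xi')-D_\zeta(\xi,\xi')=\pm\mu\big([\zeta,\zeta']\times J\big),
\end{equation}
with the plus sign when $(\zeta,\xi)$ and $(\zeta',\xi')$ cross.
By Lemma \ref{lemma:pencil}, $D_{a^-}(\xi,\xi')$ is defined whenever $a^+\notin J$.
We may therefore define the \emph{period} of $a\neq1$ by
\[
P_F(a)=D_{a^-}(\xi,a\xi),\qquad \xi\in Y,
\]
and we set $P_F(1)=0$.

\begin{proposition}\label{prop:periods}
The period does not depend on $\xi$.
The function $P_F$ belongs to $\Sm$, and for every aligned pair,
\[
P_F(a)+P_F(b)-P_F(ab)=\eps(a,b)\,\mu\big(Q(a,b)\big).
\]
\end{proposition}

\begin{proof}
Let $\xi,\xi'\in Y$, and let $J$ be the arc between them that misses $a^-$.
For $\eta\in X$ near $a^-$, invariance of $F$ gives
\[
D_\eta(\xi,a\xi)-D_\eta(\xi',a\xi')=D_\eta(\xi,\xi')-D_{a^{-1}\eta}(\xi,\xi')
=\pm\mu\big([\eta,a^{-1}\eta]\times J\big).
\]
The arcs $[\eta,a^{-1}\eta]$ converge to $a^-$ without containing it, so the right side tends to $0$ as $\eta\to a^-$.
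Thus the period is independent of $\xi$.
Now (S1) follows from invariance of $F$, and (S2) follows by telescoping.

Let $(a,b)$ be aligned, and take $\xi\in Y$ between $a^+$ and $(ab)^+$.
The points $\xi$, $b\xi$ and $ab\xi$ lie in the interior of $[a^+,b^+]$, so all the terms below are defined. We have
\[
P_F(a)=D_{a^-}(b\xi,ab\xi)=D_{a^-}(\xi,ab\xi)-D_{a^-}(\xi,b\xi),
\]
and hence
\[
P_F(a)+P_F(b)-P_F(ab)=\big(D_{b^-}-D_{a^-}\big)(\xi,b\xi)+\big(D_{a^-}-D_{(ab)^-}\big)(\xi,ab\xi).
\]
The points $\xi$ and $b\xi$ are in the same order as $a^+$ and $b^+$.
By \eqref{eq:change}, the first term is therefore $\eps(a,b)\,\mu([a^-,b^-]\times[\xi,b\xi])$.
By \eqref{eq:order}, the second is at most $\mu([a^-,b^-]\times[\xi,ab\xi])$ in absolute value.

Let $\xi$ increase to $(ab)^+$.
The indicator function of $[\xi,b\xi]$ converges pointwise to that of $[(ab)^+,(ba)^+)$, and the indicator function of $[\xi,ab\xi]$ converges to $0$.
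This proves the formula, which implies (S3).
\end{proof}

\subsection{Uniqueness of potentials}

Let $H$ be a primitive of the zero current.
We regard $H$ as a periodic function on the points of the strip that lie over $X\times Y$.
For $|y-y'|<1$, the difference $H(x,y')-H(x,y)$ does not depend on $x$, as long as both points lie in the strip.
These differences are additive under subdivision, so
\begin{equation}\label{eq:split}
H(x,y)=\beta(y)-\alpha(x)
\end{equation}
for functions $\alpha$ and $\beta$ on the lifts of $X$ and $Y$.
They are unique up to a common constant, because any two points of the strip over $X\times Y$
are joined by a chain of such points in which one coordinate changes at a time.
By periodicity, there is thus a number $\kappa(H)$ with
\[
\alpha(x+1)=\alpha(x)+\kappa(H),\qquad\beta(y+1)=\beta(y)+\kappa(H).
\]
The map $\kappa$ is linear. It is $G$-invariant because $T$ is central in $\widetilde G$.

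\begin{proposition}\label{prop:unique}
The periods of two potentials of the same current differ by a homomorphism $G\to\R$.
\end{proposition}

\begin{proof}
The difference $H$ of the potentials is invariant and has the form \eqref{eq:split}.
For $g\in\widetilde G$, uniqueness shows that $\alpha\circ g-\alpha$ and $\beta\circ g-\beta$ are equal to the same constant $c(g)$.
Then $c$ is a homomorphism, so $\kappa(H)=c(T)=0$.
Hence $c$ descends to $G$, and $H(\eta,a\xi)-H(\eta,\xi)=c(a)$.
\end{proof}

\subsection{The homological obstruction}

For each geodesic $\ell$, fix the lift $(s,t)$ to the strip with $0\leq s<1$.
Let $A_\ell(\gamma)$ be $1$ if the geodesic $\gamma$ is parallel to $\ell$ and lies on its left, and $0$ otherwise.
Define $B_\ell(\gamma)$ in the same way, with right in place of left. On the strip,
\[
A_\ell(x,y)=\sum_{j\in\Z}\mathbf 1_{x<s+j}\,\mathbf 1_{y>t+j},\qquad
B_\ell(x,y)=\sum_{j\in\Z}\mathbf 1_{x>s+j}\,\mathbf 1_{y<t+j}.
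\]
Assume that $\ell$ has no endpoint in $X\cup Y$.
For either of these two functions, the left side of \eqref{eq:primitive} is $-1$ if $\ell$ lies in the box and $0$ otherwise.
Moreover,
\[
(A_\ell-B_\ell)(x,y)=\sum_{j\in\Z}\big(\mathbf 1_{y>t+j}-\mathbf 1_{x>s+j}\big)=\lfloor y-t\rfloor-\lfloor x-s\rfloor .
\]
For $z\in\HH$, define
\begin{equation}\label{eq:gromov}
F_z(\gamma)=-\int\Big(\big(1-\chi_\ell(z)\big)A_\ell(\gamma)+\chi_\ell(z)B_\ell(\gamma)\Big)\,d\mu(\ell).
\end{equation}
The integral is finite, since the integrand vanishes unless $\ell$ meets the shortest segment from $z$ to $\gamma$.
By the preceding observations, $F_z$ is a primitive of $\mu$, and
\begin{equation}\label{eq:basepoint}
(F_{z'}-F_z)(x,y)=\int\sigma_{z,z'}(\ell)\big(\lfloor y-t\rfloor-\lfloor x-s\rfloor\big)\,d\mu(\ell).
\end{equation}
The family is equivariant: $F_{gz}(g\gamma)=F_z(\gamma)$.

\begin{proposition}\label{prop:obstruction}
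A current that has a potential is null-homologous.
\end{proposition}

\begin{proof}
Let $F$ be a potential and $g\in G$.
Invariance of $F$ and of $\kappa$ gives $\kappa(F-F_{gz})=\kappa(F-F_z)$.
Hence $\kappa(F_{gz}-F_z)=0$.
By \eqref{eq:basepoint} and \eqref{eq:height}, this number equals $h(gz)-h(z)$.
\end{proof}

\section{Potentials of null-homologous currents}\label{section:crofton}

In this section $\mu$ is a null-homologous current with height function $h$, and $\lambda$ is a continuous $1$-form on $\Sigma$
with $d\lambda=\frac1{2\pi}h\,dA$. We lift $h$ and $\lambda$ to $\HH$.

\begin{proposition}\label{prop:existence}
The current $\mu$ has a potential whose periods are given by \eqref{eq:crofton}.
\end{proposition}

\subsection{An equivariant cocycle}

Let $(e_1,e_2)$ be the orthonormal frame of $\HH$ in which $e_1$ is horizontal, and put $\omega=\frac1{2\pi}\langle\nabla e_1,e_2\rangle$.
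Then $d\omega=\frac1{2\pi}dA$.
For $z\in\HH$ and $y\in\R$, let $2\pi\vartheta_z(y)$ be the angle from $e_1$ to the direction at $z$ that points to $y$, chosen continuously in $(z,y)$.
Each $\vartheta_z$ is an increasing homeomorphism of $\R$ that commutes with $T$.
The $1$-form
\[
\Theta_y=d\vartheta(y)+\omega
\]
on $\HH$ measures the covariant rotation of the direction to $y$.
It depends equivariantly on $y\in\bd$, and it vanishes along geodesics that end at $y$.

Let $z,z'\in\HH$.
If $\sigma_{z,z'}(\ell)\neq0$, then $\ell$ meets the geodesic segment $[z,z']$ in a single point $w=w(\ell)$.
Writing $\{\cdot\}$ for the fractional part and $\sigma$ for $\sigma_{z,z'}$, we define
\begin{equation}\label{eq:beta}
\beta_{z,z'}(y)=\int\sigma(\ell)\Big(\tfrac12-\{\vartheta_w(y)-\vartheta_w(t)\}\Big)d\mu(\ell)
-\int_{[z,z']}h\,\Theta_y+\int_{[z,z']}\lambda .
\end{equation}
This is a function of $y\in\bd$, and it is equivariant: $\beta_{gz,gz'}(gy)=\beta_{z,z'}(y)$.

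We rewrite it as follows. First, $\lfloor\vartheta_w(y)-\vartheta_w(t)\rfloor=\lfloor y-t\rfloor$.
Second, each $\chi_\ell$ is a step function on $[z,z']$, so integration by parts and Fubini's theorem give
\[
h(z')\vartheta_{z'}(y)-h(z)\vartheta_z(y)=\int\sigma(\ell)\,\vartheta_w(y)\,d\mu(\ell)+\int_{[z,z']}h\,d\vartheta(y).
\]
Hence
\begin{equation}\label{eq:beta2}
\beta_{z,z'}(y)=\int\sigma(\ell)\lfloor y-t\rfloor\,d\mu(\ell)-h(z')\vartheta_{z'}(y)+h(z)\vartheta_z(y)+c(z,z'),
\end{equation}
where
\[
c(z,z')=\int\sigma(\ell)\big(\vartheta_w(t)+\tfrac12\big)\,d\mu(\ell)-\int_{[z,z']}h\,\omega+\int_{[z,z']}\lambda .
\]

\begin{lemma}\label{lemma:cocycle}
For any three points, $c(z_1,z_2)+c(z_2,z_3)=c(z_1,z_3)$.
\end{lemma}

\begin{proof}
The function $c$ is antisymmetric and is additive along a geodesic.
We may thus assume that the points are the vertices of a positively oriented triangle $\Delta$,
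and we must show that the sum of $c$ over the edges of $\partial\Delta$ vanishes.

Fix $\ell$, and let $U$ be the open half-plane on its left.
Suppose that $\partial\Delta$ enters $U$ at $w_+$ and leaves it at $w_-$.
Since $\Theta_t$ vanishes along $\ell$,
\[
\vartheta_{w_+}(t)-\vartheta_{w_-}(t)=-\int_{[w_-,w_+]}\omega .
\]
The boundary of $\Delta\cap U$ consists of the part of $\partial\Delta$ in $U$, followed by $[w_-,w_+]$.
By Stokes' formula,
\[
\sum_{\text{edges}}\sigma(\ell)\big(\vartheta_w(t)+\tfrac12\big)-\int_{\partial\Delta}\chi_\ell\,\omega
=-\frac1{2\pi}\int_\Delta\chi_\ell\,dA .
\]
This identity also holds if $\chi_\ell$ is constant on $\partial\Delta$.
It remains true when a constant is subtracted from $\chi_\ell$, because $d\omega=\frac1{2\pi}dA$.
Now use $h=h(z_1)+\int(\chi_\ell-\chi_\ell(z_1))\,d\mu(\ell)$ and integrate over $\ell$.
The first two terms of $c$ sum to $-\frac1{2\pi}\int_\Delta h\,dA$, which cancels $\int_{\partial\Delta}\lambda$.
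\end{proof}

Define $\alpha_{z,z'}(x)$ by the right side of \eqref{eq:beta2}, with $x$ and $s$ in place of $y$ and $t$.
By \eqref{eq:height}, it is a function of $x\in\bd$.
By Lemma \ref{lemma:cocycle}, both $\alpha$ and $\beta$ are additive in the pair $(z,z')$.
On the strip, set
\[
F^z(x,y)=F_z(x,y)-h(z)\big(\vartheta_z(y)-\vartheta_z(x)\big).
\]
The last factor is the visual angle from $x$ to $y$ divided by $2\pi$, so $F^z$ is again an equivariant family of primitives of $\mu$.
Equations \eqref{eq:basepoint} and \eqref{eq:beta2} give
\begin{equation}\label{eq:transition}
F^{z'}(\eta,\xi)-F^z(\eta,\xi)=\beta_{z,z'}(\xi)-\alpha_{z,z'}(\eta).
\end{equation}
In particular, $\alpha$ is equivariant on $X$.

\subsection{Proof of Proposition \ref{prop:existence}}

Fix $o\in\HH$. For $\eta=p\eta_0$ and $\xi=q\xi_0$, put
\[
F(\eta,\xi)=F^z(\eta,\xi)+\beta_{z,qo}(\xi)-\alpha_{z,po}(\eta).
\]
By \eqref{eq:transition} and additivity, this does not depend on $z$.
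It is therefore $G$-invariant. It is also a primitive of $\mu$, so it is a potential.

To compute the period of $a$, take $z$ on the axis of $a$.
Additivity and equivariance give $\beta_{z,aqo}(a\xi)=\beta_{z,az}(a\xi)+\beta_{z,qo}(\xi)$, so
\begin{equation}\label{eq:period-limit}
F(\eta,a\xi)-F(\eta,\xi)=F^z(\eta,a\xi)-F^z(\eta,\xi)+\beta_{z,az}(a\xi).
\end{equation}
Let $\eta\to a^-$ and $\xi\to a^+$, with $\eta$ and $\xi$ on opposite sides of the axis.
By \eqref{eq:change}, the left side differs from $P_F(a)$ by at most $\mu([a^-,\eta]\times[\xi,a\xi])$, which tends to $0$.

We claim that $F_z(\eta,\xi)\to0$.
Suppose that a fixed geodesic $\ell$ contributes to \eqref{eq:gromov} infinitely often.
The distance from $z$ to $(\eta,\xi)$ tends to $0$, so $z\in\ell$.
Since $\ell$ does not cross the geodesics $(\eta,\xi)$, it does not cross their limit, so it coincides with the axis as a set.
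But the axis crosses $(\eta,\xi)$, a contradiction.
The claim follows by dominated convergence.
In the same way $F_z(\eta,a\xi)\to0$, and hence $F^z(\eta,a\xi)-F^z(\eta,\xi)\to0$.

No geodesic that crosses the axis ends at $a^+$.
Thus the last term of \eqref{eq:period-limit} converges, and $P_F(a)=\beta_{z,az}(a^+)$.
In \eqref{eq:beta}, the form $\Theta_{a^+}$ vanishes along $[z,az]$.
The fractional part is $\theta(\ell)/2\pi$ if $\sigma(\ell)=1$, and $1-\theta(\ell)/2\pi$ if $\sigma(\ell)=-1$.
In both cases the integrand is $(\pi-\theta(\ell))/2\pi$.
Finally, the geodesics with $\sigma\neq0$ form a fundamental domain for the action of $a$ on the geodesics that cross its axis.
This gives \eqref{eq:crofton}. \qed

\section{From oriented smoothing to potentials}\label{section:smoothing}

We now fix $f\in\Sm$. The goal of this section is the following statement.

\begin{proposition}\label{prop:main}
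There are a current $\mu$ and a potential $F$ of $\mu$ such that $f=P_F$.
\end{proposition}

\subsection{Almost additivity}

We use the group-theoretic form of the main theorem of \cite{MGT26}, which is stated in the introduction of that paper.

\begin{theorem}[Mart\'inez-Granado--Thurston]\label{thm:MGT}
If $f:G\to\R$ satisfies \textup{(S1)--(S3)}, then there is a $G$-invariant Radon measure $\nu_0$ on unoriented geodesics such that
$\frac12(f(a)+f(a^{-1}))=i(\nu_0,a)$ for all $a$.
\end{theorem}

Here $i(\nu_0,a)$ is the measure of the geodesics that cross a fundamental segment $[z,az)$ of the axis of $a$.

\begin{lemma}\label{lemma:domination}
There is a current $\nu$ such that, for every aligned pair,
\[
|f(a)+f(b)-f(ab)|\leq\nu\big([a^-,b^-]\times[a^+,b^+]\big).
\]
\end{lemma}

\begin{proof}
Put $\check f(a)=f(a^{-1})$.
Then $\check f\in\Sm$, because $(b^{-1},a^{-1})$ is aligned with the same sign as $(a,b)$.
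Regard $\nu_0$ as a current that is invariant under reversal.
It is null-homologous, and with $\lambda=0$ formula \eqref{eq:crofton} gives a positive multiple of $i(\nu_0,\cdot)$.
By Proposition \ref{prop:existence}, $f+\check f$ is therefore the period function of a potential of a multiple $\nu$ of $\nu_0$.
By Proposition \ref{prop:periods}, the expressions in (S3) for $f$ and for $\check f$ add up to $\nu(Q(a,b))$.
Both are non-negative, and the lemma follows.
\end{proof}

\begin{lemma}\label{lemma:limit}
Suppose that the axes of $a_n$ and $b_n$ converge to $(\eta,\xi)$ and $(\eta',\xi')$.
If $I\ni\eta,\eta'$ and $J\ni\xi,\xi'$ are disjoint closed arcs, possibly reduced to points, then
\[
\limsup_{n\to\infty}|f(a_n)+f(b_n)-f(a_nb_n)|\leq\nu(I\times J).
\]
In particular, if $\eta,\eta'\in X$ and $\xi,\xi'\in Y$, and if $\eta=\eta'$ or $\xi=\xi'$, then
\[
f(a_nb_n)=f(a_n)+f(b_n)+o(1).
\]
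\end{lemma}

\begin{proof}
Let $I'\times J'$ be a box that contains $I\times J$ in its interior. For large $n$ it contains both axes.
If the axes coincide, then $a_n$ and $b_n$ are positive powers of one element, and $f(a_nb_n)=f(a_n)+f(b_n)$ by (S2).
Otherwise the pair is aligned, and Lemma \ref{lemma:domination} gives the bound $\nu(I'\times J')$.
Now let $I'\times J'$ decrease to $I\times J$.
For the last statement, take one of the two arcs to be a point and apply Lemma \ref{lemma:pencil}.
\end{proof}

\subsection{Construction of the potential}

Choose elements $u_n\in G$ that converge to the constant map $\xi_0$, locally uniformly on $\bd\setminus\{\eta_0\}$.
High powers of elements whose axes converge to $(\eta_0,\xi_0)$ have this property.
For $p,q\in G$, the elements $qu_np^{-1}$ converge to $q\xi_0$ locally uniformly away from $p\eta_0$.
Since these two points are distinct, the axes of $qu_np^{-1}$ converge to $(p\eta_0,q\xi_0)$.

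\begin{lemma}\label{lemma:convergence}
For every $g\in G$, the limit $\Phi(g)=\lim_n\big(f(u_ng)-f(u_n)\big)$ exists.
\end{lemma}

\begin{proof}
Let $m,n\to\infty$.
The attracting points of $u_ng$ and $u_m$ both converge to $\xi_0$, and the repelling points of $u_n$ and $gu_m$ both converge to $\eta_0$.
Applying Lemma \ref{lemma:limit} to these two factorizations of $u_ngu_m$, we obtain
\[
f(u_ng)+f(u_m)=f(u_ngu_m)+o(1)=f(u_n)+f(gu_m)+o(1).
\]
Since $f(gu_m)=f(u_mg)$, the sequence is Cauchy.
\end{proof}

We define a $G$-invariant function on $X\times Y$ by
\begin{equation}\label{eq:F}
F(p\eta_0,q\xi_0)=\Phi(p^{-1}q)=\lim_{n\to\infty}\big(f(qu_np^{-1})-f(u_n)\big).
\end{equation}

\begin{lemma}\label{lemma:measure}
The function $F$ is a potential of a current $\mu$.
\end{lemma}

\begin{proof}
Let $(\eta,\xi)=(p\eta_0,q\xi_0)$ and $(\eta',\xi')=(p'\eta_0,q'\xi_0)$ be crossing geodesics.
Let $Q=[\eta,\eta']\times[\xi,\xi']$, and denote by $m(Q)$ the left side of \eqref{eq:primitive}.
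Put $a_n=qu_np^{-1}$ and $b_n=q'u_np'^{-1}$.
The product $a_nb_n$ is conjugate to
\[
(u_np^{-1}q')\,(u_np'^{-1}q),
\]
and the attracting points of both factors converge to $\xi_0$.
By Lemma \ref{lemma:limit},
\[
f(a_nb_n)=2f(u_n)+F(\eta,\xi')+F(\eta',\xi)+o(1).
\]
Together with \eqref{eq:F}, this gives
\[
m(Q)=\lim_{n\to\infty}\big(f(a_n)+f(b_n)-f(a_nb_n)\big).
\]
For large $n$, the axes of $a_n$ and $b_n$ cross.
Hence (S3) and Lemma \ref{lemma:limit} yield
\begin{equation}\label{eq:bounds}
0\leq m(Q)\leq\nu(Q).
\end{equation}

Being a mixed second difference, $m$ is additive when a box is subdivided along a grid.
It thus defines a finitely additive function on the ring of finite unions of half-open boxes with corners in $X\times Y$.
The boundaries of these boxes are $\nu$-null, so \eqref{eq:bounds} holds on this ring, and it implies that $m$ is countably additive.
The ring generates the Borel sets of $\Geo$.
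By Carath\'eodory's theorem, $m$ extends uniquely to a Borel measure $\mu$, and $\mu\leq\nu$.
This measure is Radon and $G$-invariant, and it satisfies \eqref{eq:primitive}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main}]
It remains to show that $P_F(a)=f(a)$ for $a\neq1$.
Fix $\xi=q\xi_0$, and let $J$ be the arc from $a^+$ to $\xi$ that misses $a^-$.
Take $\eta=p\eta_0$ close to $a^-$, and put $b_n=qu_np^{-1}$.
By \eqref{eq:F}, $f(ab_n)-f(b_n)$ converges to $F(\eta,a\xi)-F(\eta,\xi)$.
Lemma \ref{lemma:limit}, applied with $a_n=a$, gives
\[
|F(\eta,a\xi)-F(\eta,\xi)-f(a)|\leq\nu\big([a^-,\eta]\times J\big).
\]
Letting $\eta\to a^-$ and using Lemma \ref{lemma:pencil}, we obtain
\[
|P_F(a)-f(a)|\leq\nu\big(\{(a^-,a^+)\}\big).
\]
If $a$ is replaced by $a^k$, the left side is multiplied by $k$ and the right side does not change.
Hence the left side vanishes.
\end{proof}

\section{End of the proofs of the main results}\label{section:end}

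\begin{proof}[Proof of Theorem \ref{thm:classification}(i)--(ii) and of Theorem \ref{thm:crofton}]
Let $f\in\Sm$.
By Propositions \ref{prop:main} and \ref{prop:periods}, $f$ is the period function of a potential of a current $\mu_f$ that satisfies \eqref{eq:defect}.
By Lemma \ref{lemma:boxes}, no other current satisfies \eqref{eq:defect}.
In particular, the map $f\mapsto\mu_f$ is additive and positively homogeneous.

The current $\mu_f$ is null-homologous by Proposition \ref{prop:obstruction}.
Conversely, if $\mu\in\Curr_0$, then by Propositions \ref{prop:existence} and \ref{prop:periods}
formula \eqref{eq:crofton} defines a function $f\in\Sm$ with $\mu_f=\mu$. This proves (i).

Adding a homomorphism to $f$ does not change \eqref{eq:defect}.
The other implication in (ii) is Proposition \ref{prop:unique}.
Finally, adding closed forms to $\lambda$ changes \eqref{eq:crofton} by arbitrary homomorphisms, so Theorem \ref{thm:crofton} follows from (ii).
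\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:classification}(iii)]
Fix elements of $G$ that form a basis of $H_1(\Sigma;\R)$, and let $\Sm_0\subset\Sm$ consist of the functions that vanish on them.
Then $\Sm\cong\Hom(G,\R)\times\Sm_0$ as topological cones, and $f\mapsto\mu_f$ is a bijection $\Sm_0\to\Curr_0$.
Both spaces are metrizable.

Suppose that $f_n\to f$. By \eqref{eq:crofton},
\[
f_n(a)+f_n(a^{-1})=\tfrac12\,\mu_{f_n}\big(\{\ell\pitchfork[z,az)\}\big).
\]
The interiors of the sets on the right cover $\Geo$, so the measures $\mu_{f_n}$ are uniformly bounded on compact sets.
Let $\mu'$ be a subsequential limit.
By \eqref{eq:defect}, $\mu_{f_n}(Q(a,b))\to\mu_f(Q(a,b))$ for every aligned pair.
Hence $\mu_f$ and $\mu'$ satisfy the hypothesis of Lemma \ref{lemma:boxes}, and $\mu'=\mu_f$.
Thus the bijection is continuous.

Suppose now that $f_n\in\Sm_0$ and that $\mu_{f_n}$ converges to a current $\mu$.
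By \eqref{eq:height}, the height functions are uniformly bounded.
By \eqref{eq:lambda} and \eqref{eq:crofton}, there are homomorphisms $\phi_n$ such that $f_n-\phi_n$ is pointwise bounded.
Evaluating on the chosen basis shows that $\phi_n$ is bounded, so $f_n$ is pointwise bounded as well.
Every subsequential limit $f$ lies in $\Sm_0$, and it satisfies $\mu_f=\mu$ by the previous paragraph.
Therefore $\Curr_0$ is closed in the space of currents, and the inverse bijection is continuous.

The space of currents is the space of finite measures on the unit tangent bundle that are invariant under the geodesic flow.
It is locally compact and has compact projectivization, so the same is true of its closed subcone $\Curr_0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:rigidity}]
By \cite{Ota90}, $L$ is the intersection number with the Liouville current of the metric.
By Theorem \ref{thm:crofton}, $\mu_L$ is a positive multiple of that current.
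It is ergodic for the action of $G$ on $\Geo$, because the geodesic flow is ergodic for the Liouville measure.

Since $f+\check f=2L$, we have $\mu_f+\mu_{\check f}=2\mu_L$.
Thus $\mu_f$ has an invariant density with respect to $\mu_L$, and so $\mu_f=r\mu_L$ for a constant $r\geq0$.
By Theorem \ref{thm:classification}(ii), $f-rL$ is a homomorphism. Symmetrizing shows that $r=1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:negative}]
Let $\gamma$ be an oriented separating simple closed geodesic, with $\Sigma_1$ on its left and $\Sigma_2$ on its right.
Let $\mu$ be the counting measure on its lifts.
Then $h=\chi(\Sigma_2)/\chi(\Sigma)$ on the interior of $\Sigma_1$, which has area $-2\pi\chi(\Sigma_1)$.
No lift of $\gamma$ crosses another. Hence any $f$ with $\mu_f=\mu$ satisfies
\[
f(\gamma^{-1})=-\int_\gamma\lambda=-\frac1{2\pi}\int_{\Sigma_1}h\,dA=\frac{\chi(\Sigma_1)\chi(\Sigma_2)}{\chi(\Sigma)}<0 .\qedhere
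\]
\end{proof}

\appendix

\section{Irreversible Finsler metrics}\label{appendix:finsler}

The following fact rests on classical cut-and-paste arguments; compare \cite{MGT21}.
We include a proof in the form needed here.

\begin{proposition}
Fix a Finsler metric on $\Sigma$, not necessarily reversible.
Let $f(a)$ be the infimum of the lengths of paths in $\HH$ from a point $z$ to $az$, over all $z$. Then $f\in\Sm$.
\end{proposition}

\begin{proof}
Property (S1) is clear.
A path from $z$ to $az$ extends to an \emph{$a$-periodic} path $C:\R\to\HH$, that is, a path with $C(t+1)=aC(t)$.
If $a\neq1$, this path runs from $a^-$ to $a^+$.

\emph{Crossing pairs.}
An $a$-periodic path and a $b$-periodic path meet at some point $z$.
Following the second from $b^{-1}z$ to $z$, and then the first from $z$ to $az$, shows that $f(ab)\leq f(a)+f(b)$.

\emph{Parallel pairs.}
Let $C$ be $ab$-periodic.
It suffices to find $t\leq s\leq t+1$ with $C(s)=bC(t)$.
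Indeed, the paths $C|_{[t,s]}$ and $C|_{[s,t+1]}$ then show that one period of $C$ has length at least $f(b)+f(a)$.

Suppose that no such pair exists.
In the disk model, the function $C(s)-bC(t)$ maps the region $t\leq s\leq t+1$ to $\C^*$, and it tends to $(ab)^\pm-(ba)^\pm\neq0$ as $t\to\pm\infty$.
Its two boundary paths are therefore homotopic in $\C^*$ relative to their endpoints.
The first is $z-bz$, where $z$ runs from $(ab)^-$ to $(ab)^+$.
The second is $az-z$, where $z$ runs from $(ba)^-$ to $(ba)^+$.

By \eqref{eq:order}, we can homotope the first path of points $z$ to the arc of $\bd$ that avoids $b^\pm$, and the second to the arc that avoids $a^\pm$.
We obtain two families of chords with the same initial and final positions.
Each endpoint of the chord travels around the circle in opposite directions in the two families.
The direction of a chord turns by the average of the angles travelled by its endpoints,
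so the total rotations in the two families differ by $2\pi$. This is a contradiction.

\emph{Stability.}
Clearly $f(a^n)\leq nf(a)$.
For the converse, let $a\neq1$ and $n\geq2$, and let $C$ be $a^n$-periodic.
Identify $\HH$ homeomorphically with $\C$ so that $a$ becomes translation by $1$.
For each $t$, the path $s\mapsto C(s)-C(t)-1$, with $s\in[t,t+1]$, runs from $-1$ to $n-1$.
It stays in the closed lower half-plane when $\operatorname{Im}C(t)$ is maximal, and in the closed upper half-plane when $\operatorname{Im}C(t)$ is minimal.
Hence one of these paths passes through $0$, so that $C(s)=aC(t)$ for some $t\leq s\leq t+1$.
It follows that $f(a^n)\geq f(a)+f(a^{n-1})$, and we conclude by induction.
\end{proof}

\end{document}
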